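# Variance estimation and specification testing when the spatial network is unknown

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how much must be known about spatial dependence before standard errors can be estimated from one cross-section. The network that carries the correlation is only assumed to lie in a given class, and the class is arbitrary. Under a Hanson–Wright form of weak dependence we find, for every class, the exact order of the minimax risk for the long-run variance, an estimator that attains it, and a necessary and sufficient condition for consistent estimation. Up to a power of $\log n$, the same rate is minimax for every class among Gaussian linear processes. If dependence is local in an unknown linear index of $d_z$ Gaussian characteristics, consistent standard errors exist if and only if $d_z\log n/n\to0$. If it is local in an unknown $s$-smooth map into $\mathbb R^d$, the threshold is $sd=d_z$. We also obtain a consistent, asymptotically standard normal specification test that needs neither the true network nor a covariance model.

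## 1 Introduction

Inference with spatial data usually begins by declaring who is close to whom. The specification test of Gupta and Qu (2024), which builds on Hong and White (1995), accommodates a wide range of covariance models, but the weight matrices or distances behind them must be supplied. So must the inputs to the heteroskedasticity and autocorrelation consistent (HAC) estimators of Conley (1999) and Kojevnikov, Marmer and Song (2021). In an economic or social space this is often the least credible part of the analysis. Firms may be close in geography, in technology, in product markets, or in some unknown function of all three.

Some uncertainty is known to be harmless. Conley (1999) permits bounded errors in distances, and Kelejian and Prucha (2007) permit a fixed number of distance measures. Hounyo (2026) chooses within a dictionary of covariance structures. Bai, Choi and Liao (2024) learn the dependence from a long panel, and DellaVigna et al. (2025) from many outcomes. Aronow, Crawford and Zubizarreta (2018) give conservative variance bounds under degree constraints. The closest work to ours is Kojevnikov and Song (2023). They characterize the known cluster structures for which the long-run variance is consistently estimable, and leave more general forms of partial knowledge as an open problem.

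We treat partial knowledge of an arbitrary form. The researcher has one cross-section and a class $\mathcal W$ of candidate networks, which need not be finite, convex or parametric. We show that the minimax risk has the order of a single number $\rho(\mathcal W)$, the best compromise between the bias and the Gaussian width of a family of HAC kernels. Consistent estimation fails exactly when the class supports a sub-Gaussian random network whose average degree does not vanish. Even if the errors are known to be Gaussian, no class allows an improvement on $\rho(\mathcal W)$ by more than a logarithmic factor.

Far less knowledge is therefore needed than is usually assumed. A list of $\exp(o(n))$ bounded-degree networks suffices, and so does a sufficiently smooth but unknown economic distance. The network itself need not be recoverable. For specification testing with $p$ series terms, the local rate $p^{1/4}/n^{1/2}$ of Gupta and Qu (2024) survives when $p^3\rho^4\to0$, and this cannot be weakened to $p^3\rho^4=O(1)$.

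Several tools are borrowed. Kernels are selected by pairwise comparison, in the manner of Goldenshluger and Lepski (2011). The upper bound uses Talagrand's majorizing measure theorem, which Bartl and Mendelson (2025) also combine with modified estimates of increments. Our duality argument is related to the sub-Gaussian comparison of van Handel (2025). The Gaussian lower bound uses the second moment method, as in Arias-Castro, Bubeck and Lugosi (2012), and a conditioning device akin to that of Raghavendra and Tan (2012). Cai and Low (2004) study linear functionals over finite unions of convex sets in white noise.

Section 2 gives the setup, Section 3 the estimator and Section 4 the main results. Section 5 treats unknown economic distances, Section 6 specification testing, and Section 7 concludes. Proofs are in the appendices.

We write $\|\cdot\|$ for the Euclidean or spectral norm, $\|\cdot\|_F$ for the Frobenius norm and $\iota$ for the vector of ones. The space $\mathbb S$ of symmetric $n\times n$ matrices has inner product $\langle A,B\rangle=\operatorname{tr}(AB)$, and inequalities between matrices are entrywise. The matrix $G$ is standard Gaussian in $\mathbb S$, so that $\langle G,Q\rangle\sim N(0,\|Q\|_F^2)$. The Gaussian width of a set is $\omega(\mathcal Q)=E\sup_{Q\in\mathcal Q}|\langle G,Q\rangle|$. Throughout $n\ge3$, and the positive constants $c,C$ depend only on quantities declared to be fixed, never on $n$ or $\mathcal W$.

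## 2 Setup

Consider
$$y_i=\theta_0(x_i)+u_i,\qquad i=1,\dots,n,$$
with nonrandom $x_i$, $Eu=0$ and $Euu'=\Sigma=(\sigma_{ij})$. A *weight matrix* is an element of $\mathbb S$ with nonnegative entries, zero diagonal and row sums at most one. Let $\mathcal W$ be any nonempty closed set of weight matrices, and fix $\kappa\ge8$.

**Assumption R.1.** For every $Q\in\mathbb S$ with $\|Q\|\le1/\kappa$,
$$E\exp\left(u'Qu-\langle Q,\Sigma\rangle\right)\le\exp\left(\kappa^2\|Q\|_F^2\right).$$

**Assumption R.2.** $\sigma_{ii}\le\kappa$ for all $i$ and, for some unknown $W\in\mathcal W$, $|\sigma_{ij}|\le\kappa w_{ij}$ for all $i\ne j$.

Assumption R.1 is the Hanson–Wright inequality and refers to no network. For suitable $\kappa$ it holds for linear processes $u=B\varepsilon$ with bounded $\|B\|$ and independent sub-Gaussian innovations (Rudelson and Vershynin, 2013). It also holds for centered Lipschitz functions of Gaussian shocks (Adamczak, 2015).

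Assumption R.2 states what the researcher knows. For example, let $u=(I_n-\gamma W_0)^{-1}\varepsilon$ with standardized innovations and $|\gamma|\le\bar\gamma<1$, where $W_0\ge0$ has row and column sums at most one. Then $\mathcal W$ can consist of the off-diagonal parts of $(1-\bar\gamma)^2(I_n-\bar\gamma W_0)^{-1}(I_n-\bar\gamma W_0')^{-1}$, as $W_0$ ranges over the candidates.

The long-run variance is $V=\iota'\Sigma\iota/n$, and its minimax risk is
$$R(\mathcal W)=\inf_{\hat V}\ \sup\ E|\hat V(u)-V|,$$
the supremum being over all laws satisfying R.1 and R.2. We write $R^G(\mathcal W)$ when the supremum is restricted to Gaussian laws.

Two quantities describe the class. A *kernel* is a matrix $K\in\mathbb S$ with entries in $[0,1]$ and unit diagonal.

**Definition 1.** With the infimum taken over finite nonempty sets $\mathcal K$ of kernels,
$$\rho(\mathcal W)=\frac1n\inf_{\mathcal K}\Big\{\omega(\mathcal K)+\max_{W\in\mathcal W}\min_{K\in\mathcal K}\sum_{i,j}(1-K_{ij})w_{ij}\Big\}.$$

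Always $cn^{-1/2}\le\rho\le2$. Next let $\mathcal A=\{A\in\mathbb S:0\le A\le W\text{ for some }W\in\mathcal W\}$.

**Definition 2.** A random element $A$ of $\mathcal A$ is *hidden* if
$$E\cosh\langle Q,A\rangle\le\exp(\|Q\|_F^2/2)\quad\text{for all }Q\in\mathbb S.\tag{2.1}$$
Let $\tau(\mathcal W)$ be the supremum of the $t$ for which some hidden $A$ has $\iota'A\iota=nt$ almost surely.

Any family of kernels bounds $\rho$ from above, and any hidden network bounds $\tau$ from below.

## 3 Variance estimator

We estimate the more general quantity $V_a=n^{-1}\sum_{i,j}a_{ij}\sigma_{ij}$. The known $a_{ij}=a_{ji}$ lie in the unit ball of a Euclidean space of any dimension, which covers the middle matrix of a sandwich formula with bounded regressors.

Let $P$ be the projection on the span of the regressors used, and $h=\max_iP_{ii}$. Writing $\theta_0$ for the vector of means, the residuals are
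$$\hat u=(I_n-P)y=(I_n-P)u+e,\qquad e=(I_n-P)\theta_0.$$
Ordinary HAC estimators are weighted sums of the entries of $\hat u\hat u'$. For a rich family of kernels we first replace this matrix by a better behaved one.

**Proposition 3.1.** *For every seminorm $N$ on $\mathbb S$ there is a measurable map $\hat\Sigma_N:\mathbb R^n\to\mathbb S$ with the following property. If $v$ has mean zero and satisfies R.1, its covariance obeys $\|\Sigma_v\|\le2\kappa$, and $e$ is nonrandom, then*
$$E\,N\big(\hat\Sigma_N(v+e)-\Sigma_v\big)\le C(1+\|e\|^2)\,E\,N(G).$$

Fix a finite set $\mathcal K$ of kernels. For $K,L\in\mathcal K$ and $S\in\mathbb S$ put
$$V_{KL}(S)=\frac1n\sum_{i,j}a_{ij}\max(K_{ij},L_{ij})^2S_{ij},\qquad N(S)=\max_{K,L}\|V_{KL}(S)\|,$$
and let $\hat V_{KL}=V_{KL}(\hat\Sigma_N(\hat u))$. Our estimator is
$$\hat V_a=\hat V_{\hat K\hat K},\qquad \hat K\in\arg\min_{K}\max_{L}\|\hat V_{KL}-\hat V_{KK}\|.\tag{3.1}$$
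It selects the kernel whose estimate moves least when another candidate is merged into it. It does not require $\kappa$.

## 4 Asymptotic theory

### 4.1 Error of the estimator

**Theorem 4.1.** *Under Assumptions R.1 and R.2,*
$$E\|\hat V_a-V_a\|\le\frac Cn\Big\{(1+\|e\|^2)\,\omega(\mathcal K)+h\,\omega(\mathcal K)^2+\min_{K\in\mathcal K}\sum_{i,j}(1-K_{ij})|\sigma_{ij}|\Big\}.$$
*If $\mathcal K$ attains the infimum in Definition 1 within a factor of two, the bound is at most $C\{(1+\|e\|^2)\rho+nh\rho^2\}$.*

Suppose, for instance, that every $W$ is supported on one of $M$ graphs of average degree at most $D\ge1$. Taking their indicators as kernels and using $\omega(\mathcal K)\le\max_K\|K\|_F\sqrt{2\log(2|\mathcal K|)}$ gives
$$\rho(\mathcal W)\le C\sqrt{D\log(2M)/n}.\tag{4.1}$$

### 4.2 The minimax rate

**Proposition 4.1.** *For every class, $\rho(\mathcal W)\le n^{-1/2}+C\tau(\mathcal W)$.*

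**Theorem 4.2.** *For every $n$ and every class $\mathcal W$,*
$$R(\mathcal W)\asymp\rho(\mathcal W)\asymp n^{-1/2}+\tau(\mathcal W),$$
*with constants depending only on $\kappa$.*

Estimators can be truncated to $[0,2\kappa]$, so uniform consistency in probability is equivalent to $R\to0$.

**Corollary 4.1.** *For any sequence of classes, the following are equivalent: (1) $V$ is uniformly consistently estimable under R.1 and R.2; (2) $\rho(\mathcal W_n)\to0$; (3) $\tau(\mathcal W_n)\to0$.*

When these conditions hold and $V$ is bounded away from zero, the usual confidence interval for a mean is asymptotically exact whenever the central limit theorem applies. When they fail, no interval can uniformly reproduce the length of the known-variance interval, since its length would estimate $V$. The sample mean is exactly normal under all the laws used in our lower bound.

If $\mathcal W$ is convex, a hidden network can be replaced by its expectation, and
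$$\tau=\max\{\iota'A\iota/n:A\in\mathcal A,\ \|A\|_F\le1\}.$$
For all weight matrices supported within known clusters of sizes $n_g$, this gives
$$R(\mathcal W)\asymp n^{-1}\Big(\sum_gn_g^2\Big)^{1/2},\tag{4.2}$$
which vanishes under exactly the condition of Kojevnikov and Song (2023).

One law in the proof of Theorem 4.2 is a Gaussian mixture. It is therefore natural to ask whether faster rates are available for linear processes. The next theorem rules out any polynomial gain.

**Theorem 4.3.** *For every $n$ and every class $\mathcal W$,*
$$\frac{c\,\rho(\mathcal W)}{(\log n)^{8}}\le R^G(\mathcal W)\le C\rho(\mathcal W).$$

The laws in this lower bound have $u=\Sigma^{1/2}\varepsilon$ with bounded absolute row and column sums of $\Sigma^{1/2}$. They are linear processes of the kind assumed by Gupta and Qu (2024).

## 5 Unknown economic distance

Suppose each unit has observed characteristics $z_i\in\mathbb R^{d_z}$, and dependence is local in an unknown function of them. Risks are conditional on $z=(z_1,\dots,z_n)$.

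First fix $D\ge1$. Let $\mathcal W_z^{\rm lin}$ consist of the weight matrices $W$ for which there is a $\beta$, with distinct values $z_i'\beta$, such that $w_{ij}=0$ whenever the ranks of $z_i'\beta$ and $z_j'\beta$ differ by more than $D$.

**Theorem 5.1.** *Let the $z_i$ be iid $N(0,I_{d_z})$, where $d_z\ge2$ may depend on $n$. For large $n$,*
$$E\,R^G(\mathcal W_z^{\rm lin})\asymp E\,R(\mathcal W_z^{\rm lin})\asymp\min\Big\{1,\sqrt{d_z\log n/n}\Big\}.$$

Here no logarithm is lost in the Gaussian model.

Next fix $1\le d<d_z$, $s\ge1$ and a sufficiently large $L$, and put $r=n^{-1/d}$. Call $\phi:[0,1]^{d_z}\to\mathbb R^d$ *admissible* if its Hölder norm of order $s$ is at most $L$ and at most $Ln$ ordered pairs satisfy $\|\phi(z_i)-\phi(z_j)\|_\infty<2r$. The second requirement is an increasing-domain condition in the latent space. Let $\mathcal W_z^{\rm np}$ consist of the weight matrices for which, for some admissible $\phi$, $w_{ij}=0$ whenever $\|\phi(z_i)-\phi(z_j)\|_\infty>r$.

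**Theorem 5.2.** *Let the $z_i$ be iid uniform on $[0,1]^{d_z}$ and let $sd\neq d_z$. With probability tending to one,*
$$R(\mathcal W_z^{\rm np})\asymp\min\Big\{1,\ n^{-\frac12\left(1-\frac{d_z}{sd}\right)}\Big\}.$$

Consistent standard errors thus exist for a fully nonparametric distance when $sd>d_z$, and do not exist when $sd<d_z$.

## 6 Specification testing

We test $H_0:\theta_0=X\alpha$ for some $\alpha$, where $X$ has a fixed number of columns. Let $P$ project on the span of $X$ and $p$ further linearly independent series terms. With $P_X$ the projection on the span of $X$, write $P_1=P-P_X=\Phi\Phi'$, where $\Phi'\Phi=I_p$. Put $\Omega=\Phi'\Sigma\Phi$ and $b=\operatorname{tr}\Omega$.

Both $b/(nh)$ and $\Omega/(nh)$ have the form $V_a$. The coefficients are $a_{ij}=\Phi_i'\Phi_j/h$ and $a_{ij}=(\Phi_i\Phi_j'+\Phi_j\Phi_i')/(2h)$ respectively, where $\Phi_i'$ is row $i$ of $\Phi$. Let $\hat b$ and $\hat\Omega$ be the resulting estimates from (3.1), with $\mathcal K$ optimal within a factor of two. The test rejects for large values of
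$$\mathscr T_n=\frac{y'P_1y-\min(\hat b,\,p\log n)}{\sqrt2\,\hat s},$$
where $\hat s$ is $\|\hat\Omega\|_F$ truncated to $[1,p]$.

**Assumption T.1.** $u_i=\sum_{s\ge1}b_{is}\varepsilon_s$, where the $\varepsilon_s$ are independent with mean zero, unit variance and bounded fourth moments. Moreover $\sup_s\sum_i|b_{is}|\le C$, the eigenvalues of $\Sigma$ are at least $c$, and $h\le Cp/n$.

**Theorem 6.1.** *Let Assumptions R.1, R.2 and T.1 hold, with $p\to\infty$ and $p^3\rho(\mathcal W_n)^4\to0$.*

1. *Under $H_0$, $\mathscr T_n\to_dN(0,1)$.*
2. *If $\liminf\|P_1\theta_0\|^2/n>0$, then $\mathscr T_n\to_p\infty$.*
3. *If $\|e\|=O(1)$ and $\|P_1\theta_0\|^2/(\sqrt2\|\Omega\|_F)\to\varkappa<\infty$, then $\mathscr T_n\to_dN(\varkappa,1)$.*

Since $\|\Omega\|_F\asymp\sqrt p$, the alternatives in (3) are at root mean square distance of order $p^{1/4}/n^{1/2}$ from the null. The local power equals that of the same statistic with $\Sigma$ known, although a correctly specified GLS weighting can improve the constant.

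**Proposition 6.1.** *For every $C_0>0$ there are designs and classes with $p\to\infty$ and $p^3\rho^4=O(1)$ for which the following holds under R.1, R.2 and T.1. The asymptotic worst-case power of any test against $\{\|P_1\theta_0\|^2\ge C_0\sqrt p,\ e=0\}$ is at most its asymptotic size.*

## 7 Conclusion

The accuracy with which a long-run variance can be estimated from one cross-section is governed by one geometric feature of the class of candidate networks. Some questions remain. We do not know the smallest power of the logarithm in Theorem 4.3, and that theorem does not show that $\rho\to0$ is necessary for consistency in every Gaussian class. Our tail condition is stronger than the finite moment conditions of Gupta and Qu (2024). Finally, we make no claim that the estimator can be computed quickly for a general class.

## Appendix A. Proofs of theorems and propositions

We use four standard facts.

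* **(F1)** A bounded set $\mathcal Q\subset\mathbb S$ lies in the closed convex hull of some $\{\pm H_m:m\ge1\}$ with $\|H_m\|_F\le C\omega(\mathcal Q)/\sqrt{\log(m+1)}$ (Talagrand, 2005, Theorem 2.1.8).
* **(F2)** If $f$ is $\lambda$-Lipschitz on $\mathcal Q\cup\{0\}$ for Euclidean norms and $f(0)=0$, then $\omega(f(\mathcal Q))\le2\lambda\omega(\mathcal Q)$, by the Sudakov–Fernique inequality.
* **(F3)** A seminorm with $\Pr(N(G)\le1)\ge3/4$ has $EN(G)\le C$ (Ledoux and Talagrand, 1991, Section 3.1).
* **(F4)** Let $L_A$ be the density of $N(0,I_n+A)$ relative to $N(0,I_n)$. If $\|A\|,\|\tilde A\|<1$, direct integration under $N(0,I_n)$ gives $E L_AL_{\tilde A}=\det(I_n-A\tilde A)^{-1/2}$.

Every $A\in\mathcal A$ has $\|A\|\le1$. Under R.2 the absolute row sums of $\Sigma$, and hence $\|\Sigma\|$, are at most $2\kappa$.

**Proof of Proposition 3.1.** We may assume $N\neq0$. Put $\ell_m=\log(m+1)$. Applying (F1) to the dual ball of $N$ gives
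$$N(S)\le\sup_m|\langle H_m,S\rangle|,\qquad\|H_m\|_F\le\omega_0/\sqrt{\ell_m},\qquad\omega_0=C\,EN(G).$$
Obtain $H_m^\flat$ from $H_m$ by setting to zero the eigenvalues larger than $\omega_0/\ell_m$ in modulus. The moduli of the removed eigenvalues sum to at most $\|H_m\|_F^2\ell_m/\omega_0\le\omega_0$. Hence $|\langle H_m-H_m^\flat,\Sigma_v\rangle|\le2\kappa\omega_0$.

Define
$$\Delta(S)=\sup_m\big|(v+e)'H_m^\flat(v+e)-\langle H_m,S\rangle\big|.$$
Let $\hat\Sigma_N$ be the first element of a fixed dense sequence in $\mathbb S$ that minimizes $\Delta$ within $\omega_0$. Then $N(\hat\Sigma_N-\Sigma_v)\le2\Delta(\Sigma_v)+\omega_0$.

Assumption R.1 with $Q=\pm\ell_mH_m^\flat/(\kappa\omega_0)$ gives
$$\Pr\big(|v'H_m^\flat v-\langle H_m^\flat,\Sigma_v\rangle|>\kappa\omega_0x\big)\le2(m+1)^{1-x}.$$
For a unit vector $w$, R.1 with $Q=ww'/\kappa$ gives $E\exp((w'v)^2/\kappa)\le\exp(3)$. Therefore
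$$\Pr\big(|e'H_m^\flat v|>\omega_0\|e\|\sqrt{\kappa x}\big)\le C(m+1)^{-x}.$$
Also $|e'H_m^\flat e|\le2\omega_0\|e\|^2$. Summing over $m$ and integrating over $x\ge3$ yields $E\Delta(\Sigma_v)\le C(1+\|e\|^2)\omega_0$. ∎

**Proof of Theorem 4.1.** By (F2), the matrices with entries $\max(K_{ij},L_{ij})^2$ form a set of width at most $8\omega(\mathcal K)$. Applying (F1) to this set gives $nN(G)\le\sup_m\|\xi_m\|$, where $\xi_m=\sum_{i,j}a_{ij}H_{m,ij}G_{ij}$.

Each $\xi_m$ is centered Gaussian with $E\|\xi_m\|^2\le\|H_m\|_F^2$, so $E\exp(\|\xi_m\|^2/(4\|H_m\|_F^2))\le\sqrt2$. A union bound gives $EN(G)\le C\omega(\mathcal K)/n$.

The vector $v=(I_n-P)u$ satisfies R.1, because projection increases neither matrix norm. The entries of $P\Sigma$ and $P\Sigma P$ are at most $2\kappa h$ in modulus, so those of $\Sigma_v-\Sigma$ are at most $6\kappa h$. Moreover
$$\sum_{i,j}\max(K_{ij},L_{ij})^2\le2\max_K\|K\|_F^2\le\pi\,\omega(\mathcal K)^2.$$
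By Proposition 3.1, the variable $\xi=\max_{K,L}\|\hat V_{KL}-V_{KL}(\Sigma)\|$ therefore satisfies
$$E\xi\le Cn^{-1}\{(1+\|e\|^2)\omega(\mathcal K)+h\,\omega(\mathcal K)^2\}.$$

Let $K^*$ minimize $2n^{-1}\sum_{i,j}(1-K_{ij})|\sigma_{ij}|$, with minimum $b^*$. Then $\|\hat V_{K^*L}-V_a\|\le b^*+\xi$ for every $L$. The criterion in (3.1) is thus at most $2(b^*+\xi)$ at $K^*$, and so also at $\hat K$. Since $\hat V_{KL}=\hat V_{LK}$,
$$\|\hat V_{\hat K\hat K}-V_a\|\le\|\hat V_{\hat K\hat K}-\hat V_{\hat KK^*}\|+\|\hat V_{K^*\hat K}-V_a\|\le3(b^*+\xi).\qquad∎$$

**Proof of Proposition 4.1.** Fix $t>\tau$ and let $\mathcal A_t=\{A\in\mathcal A:\iota'A\iota=nt\}$, a compact set. If it is empty, every $W\in\mathcal W$ has $\iota'W\iota<nt$, and $\mathcal K=\{I_n\}$ gives $\rho\le n^{-1/2}+t$.

Otherwise, no law on $\mathcal A_t$ satisfies (2.1). By compactness there are finitely many matrices $Q_i$ such that no law on $\mathcal A_t$ satisfies (2.1) at all of them. The vectors $(E\cosh\langle Q_i,A\rangle-\exp(\|Q_i\|_F^2/2))_i$ then form a compact convex set disjoint from the nonpositive orthant. Separation yields $\lambda_i\ge0$ such that the function
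$$f(S)=\sum_i\lambda_i(\cosh\langle Q_i,S\rangle-1)$$
satisfies $f(A)>\mu:=Ef(G)$ for all $A\in\mathcal A_t$. In particular $\mu>0$.

Let $N$ be the seminorm with unit ball $\{f\le4\mu\}$. Markov's inequality and (F3) give $EN(G)\le C$. On $\mathcal A_t$, convexity gives $f(4A)\ge4f(A)>4\mu$, so $N(A)\ge1/4$. Because $\mathcal A$ is closed under multiplication by scalars in $[0,1]$,
$$\iota'A\iota\le nt+4nt\,N(A)\qquad\text{for all }A\in\mathcal A.$$

Write $4ntN(A)=\max_{H\in\mathcal H}\langle H,A\rangle$, with $\mathcal H$ compact, convex and symmetric. Then $\omega(\mathcal H)\le Cnt$. For each $W\in\mathcal W$ the box $\{0\le A\le W\}$ is convex, so the minimax theorem gives an $H\in\mathcal H$ with
$$\sum_{i,j}(1-H_{ij})_+w_{ij}=\max_{0\le A\le W}\langle\iota\iota'-H,A\rangle\le nt.$$

Truncate the off-diagonal entries of each $H\in\mathcal H$ to $[0,1]$ and set the diagonal to one. This does not increase the bias, and by (F2) the resulting kernels have width at most $\sqrt n+Cnt$. A sufficiently fine finite subset has bias at most $2nt$. Hence $\rho\le n^{-1/2}+Ct$, and we let $t\downarrow\tau$. ∎

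**Proof of Theorem 4.2.** By Theorem 4.1 with $P=0$ and $e=0$, and Proposition 4.1, it remains to show $R\ge c(n^{-1/2}+\tau)$.

We use two Gaussian bounds. First, let $u\sim N(0,S)$ with $\|S\|\le2$, and let $\|Q\|\le1/8$. The inequality $-\frac12\log(1-2\lambda)-\lambda\le2\lambda^2$ for $|\lambda|\le1/4$ gives
$$E\exp(u'Qu-\langle Q,S\rangle)\le\exp(8\|Q\|_F^2).\tag{A.1}$$
Second, suppose $S_1$ has eigenvalues at least $3/4$ and $\|S_0-S_1\|_F\le1/4$. The Kullback–Leibler divergence of $N(0,S_0)$ from $N(0,S_1)$ is then at most $1/18$, so their total variation distance is at most $1/6$. Taking $S_1=I_n$ and $S_0=(1+n^{-1/2}/4)I_n$ proves $R\ge R^G\ge cn^{-1/2}$.

Now let $A$ be hidden with $\iota'A\iota=nt$, and put $\bar A=EA$. Expanding (2.1) at zero gives $E\langle Q,A\rangle^2\le\|Q\|_F^2$, so $\|\bar A\|_F\le1$. Define
$$P_{1,A}=N(0,I_n+A/4),\qquad P_{0,A}=N\big(0,I_n+(A-\bar A)/4\big),$$
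and let $P_0$ be the mixture of the $P_{0,A}$ over $A$.

Each $P_{1,A}$ satisfies R.1 and R.2 and has $V=1+t/4$. The law $P_0$ has covariance $I_n$, so it satisfies R.2 and has $V=1$. It also satisfies R.1. Indeed, (A.1) and the symmetrization inequality $E\exp(Y-EY)\le E\cosh 2Y$ give
$$E_{P_0}\exp(u'Qu-\operatorname{tr}Q)\le\exp(8\|Q\|_F^2)\,E\exp(\langle Q,A-\bar A\rangle/4)\le\exp(9\|Q\|_F^2).$$

For each $A$, the laws $P_{0,A}$ and $P_{1,A}$ are within $1/6$ in total variation. Every estimator therefore obeys
$$E_{P_{0,A}}|\hat V-1|+E_{P_{1,A}}|\hat V-1-t/4|\ge5t/24.$$
Averaging over $A$ gives $R\ge t/10$. ∎

**Proof of Theorem 4.3.** Put $\ell=\log n$. By the preceding proof and Proposition 4.1, it suffices to show $R^G\ge c\tau/\ell^8$.

Let $A$ be hidden with $\iota'A\iota=nt$. We show that, for $\epsilon=c\ell^{-8}$, the mixture of the laws $N(0,I_n+\epsilon A)$ has $\chi^2$ divergence at most one from $N(0,I_n)$. The total variation distance is then at most $1/2$, while the long-run variances differ by $\epsilon t$. This gives $R^G\ge\epsilon t/4$.

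*Step 1: expansion over pairings.* For $x\in\{1,\dots,n\}^{2k}$ and a partition $m$ of $\{1,\dots,2k\}$ into pairs, put
$$p_x(m)=E\prod_{\{a,b\}\in m}A_{x_ax_b}\ge0.$$
Under $N(0,I_n+\epsilon A)$, the Hermite generating function $\exp(v'u-\|v\|^2/2)$ has mean $\exp(\epsilon v'Av/2)$. Parseval's identity gives
$$1+\chi^2=\sum_{k\ge0}\epsilon^{2k}N_k,\qquad N_k=\frac1{(2k)!}\sum_x\sum_{m,\tilde m}p_x(m)p_x(\tilde m),\qquad N_0=1.$$
It is enough to prove
$$N_k\le(C\ell^{16})^k.\tag{A.2}$$
Taking $\epsilon^2=1/2$ and using (F4) gives $N_k\le2^{k+n/2}$, which settles $k>n$. Assume $1\le k\le n$ and $N_k>2\exp(k)$, since otherwise (A.2) already holds.

*Step 2: many cycles.* The union of $m$ and $\tilde m$ consists of alternating cycles, a common pair counting as one cycle. Let $\operatorname{cyc}(m,\tilde m)$ be their number, and let $\tilde A$ be an independent copy of $A$. After summation over $x$, a cycle on $2l$ points contributes $\operatorname{tr}((A\tilde A)^l)\le n$. Thus
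$$\sum_xp_x(m)p_x(\tilde m)\le n^{\operatorname{cyc}(m,\tilde m)}.$$
There are $((2k-1)!!)^2\le(2k)!$ pairs $(m,\tilde m)$. Those with at most $k/\ell$ cycles therefore contribute at most $\exp(k)<N_k/2$ to $N_k$.

Let $\mu$ be the probability law on $(x,m,\tilde m)$ proportional to $p_x(m)p_x(\tilde m)$. We have shown that $\mu(\operatorname{cyc}>k/\ell)\ge1/2$. Hence $E_\mu(\operatorname{cyc}\mid x)\ge k/(4\ell)$ on a set of $x$ with probability at least $1/4$. Given $x$, the two pairings are iid. Lemma B.1 therefore gives, with $s=\lceil k/(64\ell)\rceil$,
$$E_\mu\binom{|m\cap\tilde m|}{s}\ge\tfrac14(c\ell^{-14})^s.\tag{A.3}$$

*Step 3: an upper bound for the same expectation.* Let $g=g(A)\in[0,1]$ have mean $\gamma>0$, and put $Q=E(gA)/\gamma$. Jensen's inequality and (2.1) give
$$\exp(\|Q\|_F^2)\le\gamma^{-1}E\big[g\exp\langle Q,A\rangle\big]\le2\gamma^{-1}\exp(\|Q\|_F^2/2).$$
Separating the cases $\gamma\ge n^{-2k}$ and $\gamma<n^{-2k}$, we obtain
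$$\|E(gA)\|_F^2\le2\gamma^2\log(2/\gamma)\le6k\ell\,\gamma^2+2n^{-2k}.\tag{A.4}$$

Put $j=k-s$. For $x\in\{1,\dots,n\}^{2j}$, let $g_x(A)\in[0,1]$ be the average of $\prod_{\{a,b\}\in m}A_{x_ax_b}$ over all pairings $m$ of $2j$ points. Define
$$U_r=\sum_x\sum_{e_1,\dots,e_r}\big(E[g_x(A)A_{e_1}\cdots A_{e_r}]\big)^2,\qquad 0\le r\le s,$$
where each $e_i$ ranges over the $n^2$ matrix positions. Each sum has at most $n^{2k}$ terms, so (A.4) gives $U_{r+1}\le6k\ell U_r+2$. Consequently $U_s\le(6k\ell)^s(U_0+1)$.

With $c_j=((2j-1)!!)^2/(2j)!\le1$ we have $N_j=c_jU_0$. There are $(2k)!/((2j)!\,2^ss!)$ ways to choose $s$ disjoint common pairs. Summing over them gives
$$N_k\,E_\mu\binom{|m\cap\tilde m|}{s}=\frac{c_jU_s}{2^ss!}\le\frac{(3k\ell)^s}{s!}(N_j+1)\le(C\ell^2)^s(N_j+1).$$
Combining this with (A.3), we get $N_k\le(C\ell^{16})^s(N_{k-s}+1)$ with $1\le s\le k$. Induction on $k$ proves (A.2). ∎

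**Proof of Theorem 5.1.** The hyperplanes $(z_i-z_j)'\beta=0$ produce at most $n^{2d_z}$ orderings. The upper bound follows from (4.1) and $\rho\le2$.

For the lower bound, divide $\mathbb R$ into $n$ intervals $J_a$ of equal standard normal probability. For a unit vector $\beta$, let $M_\beta$ link two units when their indices are the only two in some interval. Almost surely $M_\beta\in\mathcal W_z^{\rm lin}$. Put
$$\epsilon^2=\min\{1/32,\ (d_z-1)\log n/(16n)\}.$$
We compare two laws for $(z,u)$. Under $P_0$, $u\sim N(0,I_n)$ independently of $z$. Under $P_1$, $\beta$ is uniform on the sphere and $u\mid z,\beta\sim N(0,I_n+\epsilon M_\beta)$. By (F4),
$$1+\chi^2=E\det(I_n-\epsilon^2M_\beta M_{\tilde\beta})^{-1/2}.$$

In the union of the two matchings, a path contributes a factor one to this expression. An alternating cycle on $2l$ units contributes $(1-\epsilon^{2l})^{-1}\le1+2\epsilon^{2l}$.

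Fix $\beta,\tilde\beta$ and let $T_{ab}=n\Pr(z_1'\beta\in J_a,\ z_1'\tilde\beta\in J_b)$, a doubly stochastic matrix. A given cycle can occur only if consecutive units share intervals, alternately for $\beta$ and $\tilde\beta$. This event has probability $n^{-2l}\operatorname{tr}((TT')^l)\le n^{-2l}\|T\|_F^2$, and such events are independent for disjoint sets of units. There are at most $n^{2l}$ possible cycles on $2l$ units. Expanding the product over cycles gives
$$1+\chi^2\le E\exp\Big(\sum_{l\ge1}2\epsilon^{2l}\|T\|_F^2\Big)\le E\exp(4\epsilon^2\|T\|_F^2).$$

The Cauchy–Schwarz inequality, applied to the bivariate normal density on each rectangle, gives
$$\|T\|_F^2\le Y:=\min\{n,\ (1-(\beta'\tilde\beta)^2)^{-1}\}.$$
Since $1-(\beta'\tilde\beta)^2$ is Beta$((d_z-1)/2,1/2)$, we have $\Pr(Y\ge y)\le y^{-(d_z-1)/2}$, and so $EY^{(d_z-1)/4}\le2$. Also $Y\le3+(n/\log n)\log Y$. Hence $1+\chi^2\le2\exp(3/8)<3$.

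The number of links has mean asymptotic to $n\exp(-1)/2$ and variance $O(n)$. Thus $V\ge1+\epsilon/3$ under $P_1$ with probability tending to one, while $V=1$ under $P_0$. The event $\{\hat V>1+\epsilon/6\}$ either has $P_0$-probability at least $1/12$ or, by Cauchy–Schwarz, has $P_1$-probability at most $1/2$. In both cases the Bayes risk is at least $c\epsilon$. ∎

**Proof of Theorem 5.2.** By the entropy bound for Hölder balls (van der Vaart and Wellner, 1996, Theorem 2.7.1), the admissible maps contain an $r/3$-net in supremum norm with log cardinality at most $Cn^{d_z/(sd)}$. For each map in the net, take the graph of pairs at latent distance below $2r$. Every member of the class is supported on one of these graphs, so (4.1) and $\rho\le2$ give the upper bound.

For the lower bound, suppose a random $B\ge0$ in $\mathbb S$ satisfies
$$E\cosh\langle Q,B\rangle\le\exp(v\|Q\|_F^2/2)\quad\text{for all }Q,\qquad v\ge1.\tag{A.5}$$
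Suppose also that, on an event of probability at least $1/2$, some $A\in\mathcal A$ has $A\le B$ and $\iota'A\iota\ge cn$. Shrink $A$ to obtain equality, and condition on the event. Because $|\langle Q,A\rangle|\le\sum_{i,j}|Q_{ij}|B_{ij}$, the conditional mean of $\cosh\langle Q,A\rangle$ is at most $2\exp(v\|Q\|_F^2/2)-1\le\exp(v\|Q\|_F^2)$. Hence $\tau\ge c/\sqrt{2v}$. It remains to construct such a $B$ with $v\le C\max\{1,n^{1-d_z/(sd)}\}$.

*Construction.* For $\zeta\in[0,1]^{d_z}$, let $x(\zeta)$ be its first $d$ coordinates and $t(\zeta)$ its last. Take a smooth $\chi$ equal to zero on $[0,1/3]$ and one on $[2/3,1]$. Take a smooth $\psi$ equal to one on $[0,1]^{d_z}$ and supported in $[-1,2]^{d_z}$. Set
$$J=\lfloor\log_2n/(sd)\rfloor,\qquad g_j=(1+\min(j,J-j))^{-2},\qquad\delta_j=c_0g_j2^{-js},$$
$$\phi(\zeta)=x(\zeta)+\chi(t(\zeta))\sum_{j=0}^J\delta_j\sum_{\nu\in\{0,\dots,2^j-1\}^{d_z}}\xi_{j\nu}\,\psi(2^j\zeta-\nu),$$
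where the $\xi_{j\nu}$ are iid uniform on $[-1,1]^d$.

Since $\sum_jg_j\le C$, the Hölder norm of $\phi$ is bounded. For small $c_0$, the perturbation has supremum norm and Lipschitz constant at most $1/4$. For every $\xi$, therefore, $\phi(z_i)$ has a bounded density. Its conditional densities given $t(z_i)\le1/3$ and given $t(z_i)\ge2/3$ are bounded below on $[1/4,3/4]^d$.

Divide $[0,1]^d$ into $\lceil1/r\rceil^d$ equal cells. The *anchor* of a cell is the first unit, if any, with $t(z_l)\le1/3$ and $x(z_l)$ in the cell. Let $B$ link each unit having $t(z_i)\ge2/3$ to the anchor, if any, of the cell containing $\phi(z_i)$. Keeping one link per anchor gives a matching $A\le B$.

For fixed $\xi$, the number of links in $A$ has mean at least $cn$ and, by the Efron–Stein inequality, variance $O(n)$. The number of pairs at latent distance below $2r$ has mean and variance $O(n)$. These bounds are uniform in $\xi$. Chebyshev's inequality and Fubini's theorem now show that, for $z$ in a set of probability tending to one,
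$$\Pr(\phi\text{ is admissible and }\iota'A\iota\ge cn\mid z)\ge1/2.$$

*Verification of (A.5).* Let $S_{j\nu}$ be the set of units in the support of $\psi(2^j\cdot-\nu)$. Put $\gamma=d_z$ if $sd>d_z$, and $\gamma=(sd+d_z)/2$ otherwise. Let $n_j=C_1(1+n2^{-j\gamma})$. For large $C_1$, the binomial tail bound gives
$$\Pr(|S_{j\nu}|\ge n_j)\le2^{-n_j(1+j(d_z-\gamma))}.$$
In both cases the sum over $j\le J$ and $\nu$ tends to zero. We condition on $z$ with all $|S_{j\nu}|\le n_j$.

Reveal the coefficients in order of increasing $j$, and set $\delta_{J+1}=r$. Consider a unit with $t(z_i)\ge2/3$. While level $j+1\le J$ is unrevealed, $\phi(z_i)$ has an independent uniform summand of scale $\delta_{j+1}$. Row $i$ of $B$ has at most one nonzero entry, so its conditional mean has squared norm at most $(r/\delta_{j+1})^d$. For $j=J$ this bound is trivial.

Among these rows, revealing $\xi_{j\nu}$ affects only those in $S_{j\nu}$. Writing $Q_i$ for row $i$ of $Q$, the squared martingale increment of $\langle Q,B\rangle$ is at most
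$$16\,n_j(r/\delta_{j+1})^d\sum_{i\in S_{j\nu}}\|Q_i\|^2.$$
Each unit lies in a bounded number of the sets $S_{j\nu}$ at each level. Also $\|EB\|_F^2\le2n(r/\delta_0)^d\le C$. The Azuma–Hoeffding inequality gives (A.5) with
$$v\le C+C\sum_{j=0}^Jg_j^{-d}\,2^{jsd}\big(n^{-1}+2^{-j\gamma}\big)\le C\max\{1,n^{1-d_z/(sd)}\}.\qquad∎$$

**Proof of Theorem 6.1.** Since $\rho\ge cn^{-1/2}$, we have $p=o(n^{2/3})$ and $h\to0$.

Put $B=(b_{is})$ and $F=B'P_1B$, so that $u'P_1u=\varepsilon'F\varepsilon$. Then $\|F\|\le2\kappa$, $\operatorname{tr}F=b\le Cp$ and $\|F\|_F=\|\Omega\|_F\asymp\sqrt p$. Moreover $0\le F_{ss}\le h(\sum_i|b_{is}|)^2\le Ch$. Hence $\sum_sF_{ss}^2=o(p)$, and the centered diagonal part of the quadratic form is $o_p(\sqrt p)$.

By de Jong (1987, Theorem 5.2), a quadratic form with zero diagonal, in independent standardized variables with bounded fourth moments, is asymptotically normal when its spectral norm is of smaller order than its Frobenius norm. Applying this after an $L^2$ truncation of the infinite sum gives
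$$(u'P_1u-b)/(\sqrt2\|\Omega\|_F)\to_dN(0,1).$$

If $\|e\|=O(1)$, Theorem 4.1 gives
$$E|\hat b-b|+E\|\hat\Omega-\Omega\|_F\le C(p\rho+p^2\rho^2)=o(\sqrt p).$$
The truncations in $\mathscr T_n$ are then inactive with probability tending to one. In (3), the cross term $\theta_0'P_1u$ is $O_p(p^{1/4})$. This proves (1) and (3).

In (2), $\|P_1y\|\ge\|P_1\theta_0\|-O_p(\sqrt p)$. The numerator of $\mathscr T_n$ therefore exceeds $cn$ with probability tending to one, and the denominator is at most $\sqrt2p$. ∎

**Proof of Proposition 6.1.** Let $X=\iota$, and let the series span the indicators of $p+1$ equal groups, with $p\to\infty$ and $p^3\le n^2$. Let $\mathcal W$ allow links only inside each of the first $q=\lceil2C_0\sqrt p\rceil$ groups. By (4.2), $\rho\le C(n^{-1/2}+\sqrt q/p)=O(p^{-3/4})$.

Let $\Pi$ project on the span of the indicators of these $q$ groups. The null law $y\sim N(0,I_n+\Pi)$ satisfies all three assumptions. It equals the mixture of the alternatives $N(\theta_0,I_n)$ over $\theta_0\sim N(0,\Pi)$. Under this mixture $e=0$ and $\|P_1\theta_0\|^2/q\to_p1$, which proves the claim. ∎

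## Appendix B. A lemma on random pairings

**Lemma B.1.** *Let $1\le k\le n$, $\ell=\log n$ and $s=\lceil k/(64\ell)\rceil$. If $m,\tilde m$ are iid random pairings of $2k$ points with $E\operatorname{cyc}(m,\tilde m)\ge k/(4\ell)$, then*
$$E\binom{|m\cap\tilde m|}{s}\ge(c\ell^{-14})^s.$$

**Proof.** Write $m(a)$ for the partner of $a$, $\mathsf H$ for entropy and $\mathsf I$ for mutual information. Note that $\log(2k)\le2\ell$. Set $\delta=1/(32\ell)$ and $\Lambda=16\ell/\delta^2$.

*Step 1: conditioning.* Among finitely valued variables $Z$ jointly distributed with $m$, choose one that maximizes
$$\sum_a\mathsf I(m(a);Z)-\Lambda\,\mathsf I(m;Z).$$
The objective is the mean of a continuous function of the conditional law of $m$, so a maximizer exists by compactness and Carathéodory's theorem. The maximum is nonnegative, whence
$$\mathsf I(m;Z)\le4k\ell/\Lambda=k\delta^2/4.\tag{B.1}$$
Conditionally on any value $Z=z$, every finitely valued $Y$ satisfies
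$$\sum_a\mathsf I(m(a);Y)\le\Lambda\,\mathsf H(Y).\tag{B.2}$$
Otherwise, by the chain rule, refining $Z$ by $Y$ on $\{Z=z\}$ would increase the objective.

*Step 2: most short cycles contain a predictable pair.* Let $(\tilde m,\tilde Z)$ be an independent copy of $(m,Z)$. For $\beta>0$, to be chosen, let $\mathcal H_z$ be the set of pairs that belong to $m$ with conditional probability at least $\beta$ given $Z=z$. Then $|\mathcal H_z|\le k/\beta$. Call a pair of $m$ *light* if it is outside $\mathcal H_Z$, and a pair of $\tilde m$ light if it is outside $\mathcal H_{\tilde Z}$.

Condition on $Z,\tilde Z$ and fix a point $a_0$. Write $m_j=m$ for odd $j$ and $m_j=\tilde m$ for even $j$. Follow the cycle by setting $a_j=m_j(a_{j-1})$, and let $Y_j=(a_1,\dots,a_j)$. Each event $\{Y_j=y\}$ is the intersection of an event about $m$ and one about $\tilde m$. The pairings are therefore independent given $Y_j$, and $m_{j+2}$ has the same law given $Y_{j+1}$ as given $Y_j$.

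Let $D_j$ be the set of points $a$ for which the law of $m_{j+2}(a)$ given $Y_j$ differs from its law without $Y_j$ by more than $\eta$ in total variation. Pinsker's inequality and (B.2) give
$$E|D_j|\le\Lambda j\ell/\eta^2.$$
Call step $j+1$ *fresh* if $j=0$ or $a_j\notin D_{j-1}$. Given $Y_j$, a fresh step uses a light pair and ends in $D_j\cup\{a_0\}$ with probability at most $\eta+\beta(|D_j|+1)$.

Let $J=\lceil16\ell\rceil$. Suppose the cycle through $a_0$ has at most $J$ points and only light pairs. Then there is a first $j<J$ with $a_{j+1}\in D_j\cup\{a_0\}$, and that step is fresh. The probability of such a cycle is therefore at most
$$J\big\{\eta+\beta(1+\Lambda J\ell/\eta^2)\big\}\le\delta,$$
on choosing $\eta=c_1\ell^{-2}$ and then $\beta=c_2\ell^{-11}$ with small constants.

The expected number of such cycles is at most $2k\delta$. At most $2k/J\le4k\delta$ cycles have more than $J$ points. By hypothesis the expected total is at least $8k\delta$, so on average at least $2k\delta$ cycles contain a pair that is not light. By symmetry between the two copies,
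$$E|m\cap\mathcal H_Z|\ge\delta k.$$

*Step 3: common pairs.* Since $s=\lceil\delta k/2\rceil$, the event $\mathcal E=\{|m\cap\mathcal H_Z|\ge s\}$ has probability $q\ge\delta/2$. Let $F$ consist of the first $s$ pairs of $m\cap\mathcal H_Z$ on $\mathcal E$, and let $F$ be empty otherwise. For a set of pairs $f$, put $\nu(f)=\Pr(f\subset m)$.

Given $F=f$, the pairing $m$ is confined to an event of probability $\nu(f)$. Together with (B.1), this gives
$$E\log\frac1{\nu(F)}\le\mathsf I(m;F)\le\mathsf I(m;Z)+\mathsf H(F\mid Z)\le\frac{k\delta^2}4+q\log\frac3q+qs\log\frac{3k}{\beta s}.$$
The first term on the right is at most $qs$. Since $\Pr(F=f)\le\nu(f)$, Jensen's inequality conditional on $\mathcal E$ yields
$$E\binom{|m\cap\tilde m|}{s}=\sum_{|f|=s}\nu(f)^2\ge q\,E[\nu(F)\mid\mathcal E]\ge\frac{q^2}{3}\Big(\frac{\beta s}{9k}\Big)^s\ge(c\ell^{-14})^s.\qquad∎$$
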